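\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Universally and absolutely Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A standard graded commutative algebra $R$ over a field $k$ is Koszul if $k$ has a linear free
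resolution over $R$. This says surprisingly little about the resolutions of the other modules:
J.-E.~Roos found Koszul algebras over which the Poincar\'e series
\[P_L(z)=\sum_{i\geq0}\dim_k\Tor_i^R(L,k)\,z^i\]
of the finitely generated modules $L$ are not rational functions with a common denominator.
He called such algebras \emph{bad} (cf.\ \cite{Ro05}).

Two stronger properties have been studied. A.~Conca calls $R$ {\bf universally Koszul} if every
ideal generated by linear forms has a linear resolution (cf.\ \cite{Co00}); the skew-commutative
version of this notion appears also in Galois cohomology (cf.\ \cite{MPPT}).
S.~Iyengar and T.~R\"omer call $R$ {\bf absolutely Koszul} if every finitely generated graded
module has finite {\bf linearity defect}, i.e., if the linear part of its minimal resolution is
exact in all large homological degrees (cf.\ \cite{HI05,IR09}). An absolutely Koszul algebra is
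never bad. In \cite[\S~4]{CDR}, Conca, E.~De~Negri and M.E.~Rossi ask the following.

\begin{ques}\label{q:CDR}
Is every universally Koszul algebra absolutely Koszul?
\end{ques}

The answer is positive for algebras with monomial relations, by a theorem of Conca, Iyengar,
H.D.~Nguyen and R\"omer (cf.\ \cite[\S~4]{CINR}). It is positive for Cohen--Macaulay domains over
an algebraically closed field of characteristic $0$, by the classification in \cite{Co00}.
Moreover, L.~Avramov, Iyengar and L.~\c{S}ega proved that an algebra is absolutely Koszul if it
has a \emph{Conca generator}, i.e., a non-zero linear form $x$ with $x^2=0$ and $xR_1=R_2$
(cf.\ \cite{AIS}).

\medskip

Our first result shows that Question~\ref{q:CDR} has a negative answer, over infinite fields
of every characteristic, and already over $\Q$.

\begin{mainthm}\label{thm:bad}
Let $k$ be a field which is neither algebraically closed nor real closed. Then there exists a
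universally Koszul $k$-algebra $R$ which has a graded module of finite length with irrational
Poincar\'e series. In particular, $R$ is not absolutely Koszul.
\end{mainthm}

For $k=\Q$ the algebra has seven generators. In fact, its modules encode the Hilbert series of
all finitely presented graded associative algebras (see Proposition~\ref{prop:series}).
The algebra $R$ has dimension $2$ and depth $0$. Our second result shows that, over an infinite
field of characteristic not $2$, such a gap between dimension and depth cannot be avoided.

\begin{mainthm}\label{thm:CM}
Let $R$ be a Cohen--Macaulay universally Koszul algebra over an infinite field of characteristic
not $2$. Then the $h$-polynomial of $R$ has degree at most $2$, and $R$ is absolutely Koszul.
\end{mainthm}

In particular, over these fields the answer is positive for all Artinian algebras. Such algebras
need not have a Conca generator (see Example~\ref{ex:noConca}). We do not decide
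Question~\ref{q:CDR} for non-Cohen--Macaulay algebras over algebraically closed or real closed
fields, nor over algebraically closed fields of characteristic $2$.

Both theorems are proved by means of the {\bf Koszul dual} $R^!$. For the first one, we find two
commuting free algebras inside $R^!$. This is the source of the badness of Roos' algebra
$k[a,b]/(a,b)^2\otimes k[c,d]/(c,d)^2$; in our case one of the two free algebras is generated in
degrees $2$ and $3$. For the second one, we use generic matrices to build long $R^!$-modules
which are almost flat in homological degree $2$, and we bound second syzygies by counting
dimensions. This last step imitates the way in which A.~Jaikin-Zapirain and M.~Linton deduce
coherence from the vanishing of the second $L^2$-Betti number (cf.\ \cite{JL25}).

\medskip

The paper is divided into three sections.
\begin{itemize}
\item[(1)] We collect the known results which we need, on Koszul algebras and on spaces of matrices.
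\item[(2)] We construct the algebra $R$, we study its Koszul dual, and we prove
Theorem~\ref{thm:bad}.
\item[(3)] We study Artinian universally Koszul algebras and the syzygies of generic matrices
over them, and we prove Theorem~\ref{thm:CM}.
\end{itemize}

\section{Preliminaries}

Unless stated otherwise, an algebra is a standard graded commutative $k$-algebra, with irrelevant
ideal $\m$. The Hilbert series of a graded vector space $M$ is denoted by $h_M(z)$.

\subsection{Universally Koszul algebras}

An ideal is {\bf linear} if it is generated by linear forms, and a {\bf linear quotient} is a
quotient by a linear ideal (possibly zero). The next two statements are due to Conca
(cf.\ \cite{Co00} and \cite[\S~4]{CDR}).

\begin{fact}\label{fact:colon}
An algebra $R$ is universally Koszul if, and only if, the annihilator of every non-zero linear
form in every linear quotient of $R$ is a linear ideal. In this case all linear quotients of $R$
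are universally Koszul, and hence Koszul.
\end{fact}

\begin{lem}\label{lem:operations}
Let $S$ be universally Koszul. Then so are the polynomial ring $S[t]$ and the algebra $S\oplus W$
obtained by adding a finite-dimensional space $W$ of socle elements of degree $1$.
\end{lem}

\begin{proof}
A linear quotient of one of these algebras is isomorphic to $S'$, $S'[t]$ or $S'\oplus W'$, with
$S'$ a linear quotient of $S$. In $S'[t]$, a linear form is either regular or it lies in $S'$.
In $S'\oplus W'$, the annihilator of $s+w\neq0$ is $\m$ if $s=0$, and it is $(0:_{S'}s)\oplus W'$
otherwise. Now apply Fact~\ref{fact:colon}.
\end{proof}

\subsection{Koszul duality}

Let $R$ be Koszul. Its Koszul dual is
\[R^!=\Ext_R^\bullet(k,k)=T(R_1^*)/(R_2^*),\]
where $R_2^*$ is embedded in $R_1^*\otimes R_1^*$ by the transpose of the multiplication. It is a
Koszul associative algebra, and $h_{R^!}(z)=1/h_R(-z)$ (cf.\ \cite[Ch.~2]{PP05}). If $\{v_i\}$ is a
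basis of $R_1$, the relations say precisely that $\sum v_i\otimes v_i^*$ has square zero in the
ordinary tensor product $R\otimes R^!$. The relations are symmetric tensors, so $R^!$ is a graded
Hopf algebra (with the usual sign rule) in which the elements of $R_1^*$ are primitive.

\begin{fact}\label{fact:AK}
\begin{itemize}
\item[(i)] A finitely generated graded module of finite linearity defect has rational Poincar\'e
series (cf.\ \cite[\S~1.8]{HI05}).
\item[(ii)] An algebra $R$ is absolutely Koszul if $R\otimes_k\bar k$ is so, or if the quotient
of $R$ by a regular sequence of linear forms is so (cf.\ \cite[Lemma~2.2 and Theorem~2.4]{CINR}).
\item[(iii)] A Koszul algebra $R$ is absolutely Koszul if, and only if, every finitely presented
graded $R^!$-module has finite regularity (cf.\ \cite[Theorem~A]{Ya09}).
\end{itemize}
\end{fact}

\subsection{Spaces of matrices}

Here $k$ is infinite and $V,W,W'$ are finite-dimensional vector spaces. The first fact goes back
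to H.~Flanders \cite{Fl62}, and it follows by differentiating the minors which vanish identically.

\begin{fact}\label{fact:flanders}
Let $\Phi\colon V\to\Hom(W,W')$ be a polynomial map, and let $\Phi(x)$ have maximal rank among
its values. Then every directional derivative of $\Phi$ at $x$ maps $\ker\Phi(x)$ into $\im\Phi(x)$.
\end{fact}

The second one is the description of the \emph{non-commutative rank}
(cf.\ \cite{FR04,IQS}, and \cite[\S~3]{DM18} for the bound on $m$).

\begin{fact}\label{fact:ncrank}
Let $\Phi\subseteq\Hom(W,W')$ be a linear subspace, and let $m\geq\max\{\dim W,\dim W'\}$.
Then the kernel of a general element of $\Phi\otimes\Mat_m(k)$ has dimension
\[m\cdot\max_{G\subseteq W}\left(\dim G-\dim\Phi G\right),\]
where $G$ runs through the subspaces of $W$.
\end{fact}

\section{A bad universally Koszul algebra}

\subsection{The algebra $R$}

Let $k$ be as in Theorem~\ref{thm:bad}. By the Artin--Schreier theorem there is a field extension
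$K/k$ of finite degree $d\geq3$. Let $R'$ be the $k$-subalgebra of $K[x,y,t]/(y^2,yt)$ generated
by $Kx$, $Ky$ and $t$, and set
\[R=R'/xyR'.\]
Then $R=S\oplus J$, where
\[S=S_0[t],\qquad S_0=k\oplus xK[x],\qquad J=Ky\oplus(K/k)xy.\]
The subalgebras $S_0$ and $S$ are domains, and $J$ is an ideal with $J^2=tJ=0$.
Thus $R$ has $2d+1$ generators, dimension $2$ and depth $0$.
For $\alpha,\beta\in K$, the substitution
\begin{equation}\label{eq:auto}
x\longmapsto x+\alpha y,\qquad y\longmapsto y,\qquad t\longmapsto t+\beta y
\end{equation}
preserves $R'$ and fixes $xy$, so it induces an automorphism of $R$.

\begin{prop}\label{prop:UK}
The algebra $R$ is universally Koszul.
\end{prop}

\begin{proof}
The algebra $S_0$ is a domain, and its proper linear quotients vanish in degree $2$. So $S_0$ is
universally Koszul by Fact~\ref{fact:colon}, and so are $S$ and $R/J_2$ by
Lemma~\ref{lem:operations}.

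Let $U\subseteq R_1$ be a $k$-subspace. We must show that every non-zero linear form $w$ of
$R/(U)$ has a linear annihilator. If $U$ contains an element with non-zero component in $Kx$, or
a non-zero element of $Ky$, then $J_2\subseteq(U)$. In this case $R/(U)$ is a linear quotient of
$R/J_2$, and we are done.

Otherwise $U=0$ or $U=k(t+\mu y)$, and by \eqref{eq:auto} we may assume that $\mu=0$.
Hence $R/(U)=S'\oplus J$, with $S'=S$ or $S'=S_0$.

Suppose that $w=\nu y$ with $\nu\in K^\times$. Then $(0:w)$ contains $t$, $\nu^{-1}x$ and $Ky$.
The ideal generated by these linear forms contains $\m^2$, so $(0:w)$ is linear.

Suppose that $w\notin Ky$. By an automorphism \eqref{eq:auto} which preserves $U$, we may assume
that $w\in S'$. Since $S'$ is a domain,
\[(0:w)=\ker(w\colon J_1\to J_2)\oplus J_2.\]
The kernel is non-zero, as $\dim J_1=d>\dim J_2$, and every non-zero element of $J_1$ generates
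an ideal containing $J_2$. Thus $(0:w)$ is linear.
\end{proof}

\subsection{The Koszul dual of $R$}

Fix a $k$-basis $\kappa_1=1,\kappa_2,\ldots,\kappa_d$ of $K$. Let $\xi_i,\eta_i,\tau$ be the basis
of $R_1^*$ dual to $\kappa_ix,\kappa_iy,t$, and put $\xi=\sum\kappa_i\otimes\xi_i$ and
$\eta=\sum\kappa_i\otimes\eta_i$ in $K\otimes_kR^!$. The defining relations of $R^!$ are
\begin{equation}\label{eq:relations}
\xi^2=0,\qquad\xi\tau+\tau\xi=0,\qquad\tau^2=0,\qquad\xi\eta+\eta\xi\in1\otimes R^!.
\end{equation}
Define elements of $R^!$, of degrees $1,1,2,3$, by
\[a=\xi_2,\qquad b=\xi_3,\qquad 1\otimes e=\xi\eta+\eta\xi,\qquad f=\tau e-e\tau.\]
One has $\xi e=\xi\eta\xi=e\xi$. Therefore $e$ commutes with $a$ and $b$, and $f$ anticommutes
with them. Let $B$ be the subalgebra generated by $a,b,e,f$.

\begin{prop}\label{prop:B}
The multiplication map $k\langle e,f\rangle\otimes k\langle a,b\rangle\to B$, where both factors
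are free associative algebras, is bijective. Moreover, $R^!$ is a free right $B$-module.
\end{prop}

\begin{proof}
The map is surjective by the commutation rules. To prove that it is injective, we first consider
$S_0^!$, which is generated by the $\xi_i$ subject to $\xi^2=0$. Let $F$ be its subalgebra
generated by $\xi_2,\ldots,\xi_d$. The relations show that $\xi_1^2$ and
$\xi_1\xi_i+\xi_i\xi_1$, for $i\geq2$, lie in $F$. Hence $S_0^!=F+F\xi_1$. Since
\[h_{S_0^!}(z)=\frac1{h_{S_0}(-z)}=\frac{1+z}{1-(d-1)z},\]
the algebra $F$ is free on $\xi_2,\ldots,\xi_d$. Also, $S^!$ is a free right $S_0^!$-module with
basis $1,\tau$.

Let $M$ be the graded left $S^!$-module with generators $\eta_1,\ldots,\eta_d$ of degree $1$,
whose relations are the coefficients of $\kappa_2,\ldots,\kappa_d$ in
$\sum_{i,j}\kappa_i\kappa_j\otimes\xi_i\cdot\eta_j$. Let $\varepsilon\in M_2$ be the coefficient
of $\kappa_1$. The $d$ coefficients are linearly independent in the free module, because
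$K\otimes_kK\to K$ is surjective. Thus $\varepsilon\neq0$. The relations do not involve $\tau$,
so $M$ is induced from $S_0^!$, and $\tau\cdot\varepsilon\neq0$.

The Hopf algebra $S^!$ acts on the tensor algebra $T(M)$, and we may form the smash product
$T(M)\#S^!$. Its underlying space is $T(M)\otimes S^!$, and the graded commutator of
$\sigma\in S_1^*$ with $u\in M$ is $\sigma\cdot u$. So \eqref{eq:relations} holds in it, and we
get a homomorphism $R^!\to T(M)\#S^!$ with $e\mapsto\varepsilon$ and
$f\mapsto\tau\cdot\varepsilon$. These two elements of $M$ are linearly independent, so they
generate a free subalgebra of $T(M)$, while $a,b$ generate a free subalgebra of $S^!$.
This proves injectivity.

Finally, $a,b,e,f$ are primitive, so $B$ is a Hopf subalgebra of the connected graded Hopf algebra
$R^!$. The last claim follows from \cite[Theorem~4.4]{MM65}.
\end{proof}

\subsection{Poincar\'e series}

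\begin{prop}\label{prop:series}
Let $\Lambda$ be a finitely presented connected graded associative $k$-algebra. Then there are a
finitely generated graded $R$-module $L$ with $\m^2L=0$, an integer $N\geq1$ and rational
functions $\alpha\neq0$ and $\beta$ such that
\[P_L(z)=\alpha(z)\,h_\Lambda(z^N)+\beta(z).\]
\end{prop}

\begin{proof}
Write $\Lambda=k\langle g_1,\ldots,g_n\rangle/(r_1,\ldots,r_s)$, with $\deg g_i=d_i\geq1$.
Put $N=6(n+1)$ and
\[u_i=a^{6i}\,b^{Nd_i-6i},\qquad v_i=e^{3i}f^{(Nd_i-6i)/3}\qquad(1\leq i\leq n).\]
Both elements have degree $Nd_i$. The exponent of $f$ is even, so $v_i$ commutes with $a$ and $b$.
The numbers $Nd_i-6i$ are distinct, so no word $u_i$ is a final segment of another. Hence every
word in $a,b$ is uniquely the product of a word which does not end in any $u_i$ and of a word in
the $u_i$. The same holds for $e,f$ and the $v_i$. By Proposition~\ref{prop:B}, the $u_i$ and
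$v_i$ generate the tensor product of free algebras
\[B_0=k\langle u_1,\ldots,u_n\rangle\otimes k\langle v_1,\ldots,v_n\rangle,\]
and $B$ and $R^!$ are free right $B_0$-modules.

Let $u_i$ and $v_i$ act on $\Lambda$ as the left and the right multiplication by $g_i$. Then
$\Lambda$ is the quotient of $B_0$ by the left ideal generated by the elements $u_i-v_i$ and
$r_j(u_1,\ldots,u_n)$. So $E=R^!\otimes_{B_0}\Lambda$ is a finitely presented graded $R^!$-module,
and
\begin{equation}\label{eq:hE}
h_E(z)=h_\Lambda(z^N)\,h_{R^!}(z)/h_{B_0}(z).
\end{equation}

The passage from $E$ to an $R$-module is standard (cf.\ \cite[\S~4]{Ya09}). Since $R^!$ is Koszul,
$\Tor_2^{R^!}(k,E/E_{\geq j})$ lies in degrees at most $j+1$. Thus for $j$ large the module
$E'=E_{\geq j}(j)$ is the cokernel of a linear map
\[\varphi\colon R^!(-1)^q\longrightarrow(R^!)^p.\]
This map is given by a linear map $k^q\to R_1^*\otimes k^p$. Its transpose
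$R_1\otimes k^p\to k^q$ defines an $R$-module $L=L_0\oplus L_1$ with $L_0=k^p$ and $L_1=k^q$.
When $\Ext_R^\bullet(-,k)$ is applied to $0\to L_1\to L\to L_0\to0$, the connecting homomorphism
is $\varphi$, up to signs. Therefore
\[P_L(z)=h_{\coker\varphi}(z)+z^{-1}h_{\ker\varphi}(z)
=(1+z^{-1})h_{E'}(z)+(q-pz^{-1})h_{R^!}(z).\]
The series $h_{R^!}$ and $h_{B_0}$ are rational, so the claim follows from \eqref{eq:hE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
There are finitely presented graded $k$-algebras with irrational Hilbert series
(cf.\ \cite{Sh80,Ko81}). Apply Propositions~\ref{prop:UK} and \ref{prop:series}, and
Fact~\ref{fact:AK}(i).
\end{proof}

\section{The Cohen--Macaulay case}

\subsection{Artinian algebras}

\begin{prop}\label{prop:artinian}
Let $k$ be infinite of characteristic not $2$, and let $A\neq k$ be an Artinian universally Koszul
algebra, with $V=A_1$. Then $A_3=0$, and there is $x\in V$ such that
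\begin{equation}\label{eq:x}
xV=A_2=NV,\qquad\text{where }N=\ker(x\colon V\to A_2).
\end{equation}
\end{prop}

\begin{proof}
By induction on $\dim V$, all proper linear quotients of $A$ vanish in degree $3$.
For $0\neq y\in V$ the linear ideal $(0:y)$ is non-zero, as it contains the socle.
So it contains $A_3$. Hence $A_4=0$.

Choose $x\neq0$ such that both $x\colon V\to A_2$ and $x^2\colon V\to A_3$ have the largest
possible rank, and let $N$ and $N'$ be their kernels. Note that $N\neq0$, since it generates
$(0:x)$. Fact~\ref{fact:flanders} gives $NV\subseteq xV$ and $2xN'V\subseteq x^2V$. Therefore
\[N'V\subseteq xV+(0:x)_2=xV+NV=xV.\]
The ideal $(0:x^2)=((0:x):x)$ is linear or the unit ideal, and it contains $A_2$. In both cases
$N'V=A_2$. Thus $xV=A_2$, and $\dim A_2<\dim V$.

Suppose that $0\neq\lambda\in A_3^*$. By the last inequality there is $0\neq y\in V$ with
$\lambda(yA_2)=0$. Then $A/(y)$ does not vanish in degree $3$, a contradiction. So $A_3=0$.
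Finally, the linear ideal $(0:x)$ contains $A_2$, whence $NV=A_2$.
\end{proof}

Condition \eqref{eq:x} and Koszulity are preserved by field extensions. Until the end of
Proposition~\ref{prop:short} we assume only the following: \emph{$k$ is algebraically closed, and
$A=k\oplus V\oplus A_2$ is a Koszul algebra which satisfies \eqref{eq:x}.}

Set $Q=A_2^*$. We regard $q\in Q$ also as the symmetric map $V\to V^*$ given by $q(v)(w)=q(vw)$.
For a subspace $E\subseteq Q$, let $EV\subseteq V^*$ be the sum of the images of its elements, and
let $\rad E\subseteq V$ be the intersection of their kernels. Then
\begin{equation}\label{eq:sparse}
\dim(V/\rad E)=\dim EV\geq\dim E+1\qquad\text{for }E\neq0.
\end{equation}
Indeed, by \eqref{eq:x} the map $q\mapsto q(x)$ is injective and its image annihilates $N$,
whereas $EV$ does not annihilate $N$.

For $g\in\Hom(E,Q)$ and $v\in V$, let $g\cdot v\in\Hom(E,V^*)$ be the map $q\mapsto g(q)(v)$.
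For a subspace $G\subseteq\Hom(E,Q)$, let $G\cdot V$ be the span of all $g\cdot v$ with $g\in G$.

\begin{lem}\label{lem:count}
Let $E$ and $G$ be non-zero, and suppose that the evaluation map $\ev\colon G\otimes E\to Q$ is
injective. Then $\dim G\cdot V\geq\dim G+\dim E$.
\end{lem}

\begin{proof}
Write $s=\dim G$ and $s+\delta=\dim G\cdot V$. Fix $0\neq q\in E$, and let
$E_q=\{g(q)\mid g\in G\}$. This space has dimension $s$, so $u=\dim E_qV\geq s+1$ by
\eqref{eq:sparse}. Evaluation at $q$ maps $G\cdot V$ onto $E_qV$, with a kernel $C$ of dimension
$s+\delta-u$.

The space $\rad E_q$ has codimension $u$ in $V$. Every $v\in\rad E_q$ defines a linear map
$G\to C$, $g\mapsto g\cdot v$, and this map is zero if, and only if, $v\in\rad(\im\ev)$.
Using \eqref{eq:sparse} once more, we get
\[s\dim E+1\leq\dim\bigl(V/\rad(\im\ev)\bigr)\leq u+s(s+\delta-u)\leq s\delta+1,\]
where the last step uses $u\geq s+1$. Hence $\delta\geq\dim E$.
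\end{proof}

\subsection{Syzygies of a generic matrix}

An $n'\times n$ matrix $X$ with entries in $V$ defines a linear map $V^n\to A_2^{n'}$. We call $X$
{\bf surjective} if this map is so, and we denote its kernel by $Z(X)$. A general square matrix is
surjective, since the scalar matrix with entry $x$ is. For $E\subseteq Q$, let
$EZ(X)\subseteq(V^*)^n$ be the span of the vectors $q(y)$, with $q\in E$ and $y\in Z(X)$, where
$q$ is applied to each entry.

\begin{prop}\label{prop:generic}
There is $m\geq1$ such that, for each subspace $E\subseteq Q$, a general $m\times m$ matrix $X$
over $V$ satisfies $\dim EZ(X)\geq m\dim E$.
\end{prop}

\begin{proof}
Take $m>(\dim V)^2$. Let $X$ be the generic $m\times m$ matrix, defined over a purely
transcendental extension of $k$ which we suppress from the notation. Put $Z=Z(X)$ and
$\sigma(E)=(\dim EZ)/m$. We must show that $\sigma(E)\geq\dim E$. All the subspaces called $E$, $G$
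or $P$ below are defined over $k$.

\medskip
\textit{Step 1.} Let $\iota\in\Hom(E,Q)$ be the inclusion. We claim that
\begin{equation}\label{eq:sigma}
\sigma(E)=\min\{\dim G\cdot V-\dim G\mid\iota\in G\subseteq\Hom(E,Q)\}.
\end{equation}
Let $\Omega$ be the kernel of $E\otimes V\to EV$. The matrix $X$ induces a surjection
$(E\otimes V)^m\to(E\otimes A_2)^m$ with kernel $E\otimes Z$. Let $X_\Omega$ be its restriction to
$\Omega^m$. Then
\[\coker X_\Omega\simeq(E\otimes V)^m/(\Omega^m+E\otimes Z)\simeq(EV)^m/EZ.\]
One has $\Omega^*=\Hom(E,V^*)/\iota\cdot V$ and $\dim\iota\cdot V=\dim EV$. For $v\in V$, the
transpose of the multiplication $v\colon\Omega\to E\otimes A_2$ is the map
$\Hom(E,Q)\to\Omega^*$ which sends $g$ to the class of $g\cdot v$. By Fact~\ref{fact:ncrank},
\[\dim\coker X_\Omega=m\cdot\max_G\bigl(\dim G-\dim(G\cdot V+\iota\cdot V)+\dim EV\bigr).\]
The maximum is attained at a subspace containing $\iota$, and \eqref{eq:sigma} follows.

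\medskip
\textit{Step 2.} Let $G$ attain the minimum in \eqref{eq:sigma}. We claim that for every $g\in G$
there is a well-defined linear map
\begin{equation}\label{eq:extension}
EZ\longrightarrow(V^*)^m,\qquad q(y)\longmapsto g(q)(y).
\end{equation}
Let $F=(G\cdot V)^*$, which is a quotient of $E\otimes V$, and let $Z_F$ be the image of
$E\otimes Z$ in $F^m$. The surjection
\[(E\otimes V)^m\xrightarrow{\ X\ }(E\otimes A_2)^m\longrightarrow(G^*)^m\]
factors through $F^m$ and kills $E\otimes Z$. Hence $\dim Z_F\leq m(\dim F-\dim G)=\dim EZ$.
For every $g\in G$, the map $E\otimes V\to V^*$, $q\otimes v\mapsto g(q)(v)$, factors through $F$.
For $g=\iota$ we obtain a surjection $Z_F\to EZ$, which must be bijective. This yields the claim.

\medskip
\textit{Step 3.} We may assume that $Q\neq0$. Let $\mu$ be the minimum of $\sigma(E)/\dim E$ over
all $E\neq0$. Let $E$ attain it and have the smallest possible dimension, and let $G$ be as in
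Step~2. It suffices to show that $\ev\colon G\otimes E\to Q$ is injective, for then
Lemma~\ref{lem:count} gives $\mu\geq1$.

For a subspace $P\subseteq G\otimes E$, let $PZ$ be the image of $P\otimes Z$ in $G\otimes EZ$,
and put $\sigma(P)=(\dim PZ)/m$. Let $\pi\colon G\otimes E\to Q$ be either $\ev$, or
$\lambda\otimes\iota$ with $\lambda\in G^*$. Then $\pi$ induces a map $G\otimes EZ\to(V^*)^m$;
for $\pi=\ev$ this is \eqref{eq:extension}. The induced map sends $PZ$ onto $\pi(P)Z$ and it kills
$(P\cap\ker\pi)Z$. Therefore
\begin{equation}\label{eq:super}
\sigma(P)\geq\sigma(P\cap\ker\pi)+\sigma(\pi(P)).
\end{equation}
Using the maps $\lambda\otimes\iota$ and induction on $\dim P$, we get $\sigma(P)\geq\mu\dim P$ for
all $P$. Call a subspace of $G\otimes E$ or of $Q$ \emph{tight} if equality holds.
By \eqref{eq:super}, if $P$ is tight then so are $P\cap\ker\pi$ and $\pi(P)$. In particular
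$\ker\ev$ is tight, because $G\otimes E$ is.

Suppose that $\ker\ev\neq0$, and let $P$ be a minimal non-zero tight subspace of it. By the
minimality of $P$ and of $E$, each map $\lambda\otimes\iota\colon P\to E$ is zero or bijective.
As $k$ is algebraically closed, a linear space of such maps has dimension at most $1$.
Thus $P=g\otimes E$ for some $g\neq0$. But $\ev(P)=0$ means that $g=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:pair}
For every $\epsilon>0$ there are integers $n\geq n'\geq(1-\epsilon)n$, with $n'\geq1$, a surjective
$n\times n$ matrix $X$, and an $n\times n'$ matrix $Y$ with surjective transpose, such that $XY=0$.
\end{lem}

\begin{proof}
Let $m$ be as in Proposition~\ref{prop:generic}, and let $\mathcal X$ be the variety of surjective
$m\times m$ matrices. Let $c$ bound the dimensions of the Grassmannians of $Q$. The pairs $(E,X)$
with $X\in\mathcal X$ and $\dim EZ(X)<m\dim E$ form a closed set, whose fibre over each $E$ is a
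proper subset of $\mathcal X$. By a dimension count, for general $X_1,\ldots,X_h\in\mathcal X$ no
subspace $E$ satisfies this strict inequality for more than $c$ of the $X_i$.
Take $h>c$ with $c/h\leq\epsilon$, and put $n=hm$, $n'=(h-c)m$ and $X=X_1\oplus\cdots\oplus X_h$.
Then
\[\dim EZ(X)\geq n'\dim E\qquad\text{for \emph{every} }E\subseteq Q.\]

A matrix $Y$ with columns $y_1,\ldots,y_{n'}\in Z(X)$ has surjective transpose if, and only if,
the map
\[Q^{n'}\longrightarrow(V^*)^n,\qquad(q_j)\longmapsto\textstyle\sum_jq_j(y_j),\]
is injective. Let $\Phi$ be the linear space of all these maps. For a subspace
$G\subseteq Q^{n'}$, let $E$ be spanned by the coordinates of the elements of $G$. Then
$\Phi G=EZ(X)$ has dimension at least $n'\dim E\geq\dim G$. By Fact~\ref{fact:ncrank}, the space
$\Phi\otimes\Mat_l(k)$ contains an injective map for some $l$. This map is given by $ln'$ columns in
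$Z(X)^l=Z(X^{\oplus l})$. It remains to replace $X,n,n'$ by $X^{\oplus l},ln,ln'$.
\end{proof}

\subsection{Modules over the Koszul dual}

The Koszul resolution of $k$ over $A^!$ is
\[0\longrightarrow A^!\otimes Q\longrightarrow A^!\otimes V^*\longrightarrow A^!\longrightarrow k
\longrightarrow0.\]
So $A^!$ has global dimension at most $2$, and for a graded right module $D$ one has
\begin{equation}\label{eq:tor}
\Tor_2^{A^!}(D,k)=\ker(D\otimes Q\to D\otimes V^*).
\end{equation}

\begin{prop}\label{prop:D}
For every $\ell\geq1$ there are $n\geq1$ and a graded right $A^!$-module
$D=D_0\oplus\cdots\oplus D_\ell$ such that $n/2\leq\dim D_i\leq n$ for $0\leq i\leq\ell$, and such
that $\Tor_2^{A^!}(D,k)$ is concentrated in degree $\ell+2$.
\end{prop}

\begin{proof}
Let $n,n'$ be as in Lemma~\ref{lem:pair}, for an $\epsilon$ to be chosen below. For an $n\times n$
matrix $Y$ over $V$, let $Y'$ consist of its first $n'$ columns. Let $\mathcal Z$ be the set of
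pairs $(X,Y)$ of $n\times n$ matrices such that $XY'=0$ and both $X$ and the transpose of $Y'$ are
surjective. It is non-empty by Lemma~\ref{lem:pair}. Each of the two projections makes
$\mathcal Z$ an open subset of a vector bundle over an open set of matrices. Hence $\mathcal Z$ is
irreducible, and both projections are dominant.

Consequently, for every non-empty open set $\mathcal O$ of matrices, a general $X$ admits some
$Y\in\mathcal O$ with $(X,Y)\in\mathcal Z$. By iterating, we find surjective $n\times n$ matrices
$X_1,\ldots,X_\ell$ such that each product $X_iX_{i+1}$ has at most $\epsilon n$ non-zero columns.

Let $\tilde D_i=k^n$, regarded as a space of row vectors, for $0\leq i\leq\ell$. Let $\xi\in V^*$
act from $\tilde D_{i-1}$ to $\tilde D_i$ as the scalar matrix $\xi(X_i)$, and as zero on
$\tilde D_\ell$. This defines a graded right $T(V^*)$-module $\tilde D$. The map
\begin{equation}\label{eq:inj}
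\tilde D_{i-1}\otimes Q\longrightarrow\tilde D_i\otimes V^*\qquad(1\leq i\leq\ell)
\end{equation}
is the transpose of $X_i\colon V^n\to A_2^n$, so it is injective.

A relation $q\in Q\subseteq V^*\otimes V^*$ acts on each $\tilde D_{i-1}$ as zero or as the matrix
$q(X_iX_{i+1})$, which has rank at most $\epsilon n$. Let $D$ be the submodule of the elements
killed by the ideal $(Q)$. It is the common kernel of the operators $wq$, where $w$ is a monomial
of degree at most $\ell$ in a basis of $V^*$, and $q$ belongs to a basis of $Q$. The number of
these operators does not depend on $\epsilon$. So for $\epsilon$ small enough, $D_i$ has
codimension at most $n/2$ in $\tilde D_i$. Now $D$ is an $A^!$-module, and the maps \eqref{eq:inj}
remain injective on it. The claim follows from \eqref{eq:tor}.
\end{proof}

\begin{prop}\label{prop:short}
The algebra $A$ is absolutely Koszul.
\end{prop}

\begin{proof}
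Let $M$ be a finitely presented graded left $A^!$-module, which we may assume to lie in
non-negative degrees. Let $0\to P_2\to P_1\to P_0$ be its minimal free resolution.
By Fact~\ref{fact:AK}(iii), it suffices to show that $P_2$ has finite rank.

Fix $\ell\geq1$, and let $D$ and $n$ be as in Proposition~\ref{prop:D}. The quotients of the
filtration of $M$ by the submodules $M_{\geq j}$ are sums of copies of $k(-j)$ with $j\geq0$.
Hence $\Tor_2^{A^!}(D,M)$ vanishes in degrees less than $\ell+2$. In particular, the map
\[(D\otimes_{A^!}P_2)_\ell\longrightarrow(D\otimes_{A^!}P_1)_\ell\]
is injective. If $P_2$ has $\rho$ free generators of degree at most $\ell$, then the left-hand side
has dimension at least $\rho n/2$. The right-hand side has dimension at most $n\rk P_1$.
Thus $\rho\leq2\rk P_1$ for every $\ell$, and $P_2$ has finite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
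Since $k$ is infinite, $R$ has an Artinian quotient $A$ by a regular sequence of linear forms, and
$A$ is universally Koszul. If $A=k$, then $R$ is a polynomial ring and the claim is clear.
Otherwise Proposition~\ref{prop:artinian} shows that the $h$-polynomial $h_A(z)$ has degree at most
$2$, and that Proposition~\ref{prop:short} applies to $A\otimes_k\bar k$. By
Fact~\ref{fact:AK}(ii), the algebras $A$ and $R$ are absolutely Koszul.
\end{proof}

\begin{example}\label{ex:noConca}
Let $k=\mathbb C$. Let $V$ be the space of $3\times3$ matrices, let $A_2$ be the space $\Sigma$ of
the symmetric ones, and let $A_3=0$. Define the product of $u,v\in V$ to be $u^Tv+v^Tu$. If
$u^Tu=0$, then the columns of $u$ span an isotropic subspace, so $u$ has rank at most $1$, and $u$
generates a subspace of $A_2$ of dimension at most $3$. Hence $A$ has no Conca generator.

Yet $A$ is universally Koszul. Indeed, if a linear form $w$ had a non-linear annihilator in some
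linear quotient, then by duality some $0\neq q\in Q$ would satisfy
$q(V)\subseteq\{q'(w)\mid q'\in Q\}$. In terms of matrix products, this says that
$Vs\subseteq w\Sigma$ for some $0\neq s\in\Sigma$. Then $w$ is invertible, so $Vs\subseteq\Sigma$,
which is false.
\end{example}

The proof of Proposition~\ref{prop:UK} uses that $K$ has no zero divisors, and this fails after
extension of scalars to $\bar k$. Thus the following question remains.

\begin{ques}
Is there a universally Koszul algebra over an algebraically closed field which is not absolutely
Koszul?
\end{ques}

\end{document}
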